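\documentclass[twoside,10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\smatrix}[1]{\left(\begin{smallmatrix} #1\end{smallmatrix}\right)}
\newcommand{\HH}{H\!H}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Secondary multiplication for generalized quaternion groups]{Secondary multiplication for generalized\\ quaternion groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $2$ and let $G$ be a generalized quaternion group. M.~Langer proved that the canonical class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$ of Benson, Krause and Schwede is never zero, and that it is detected by a module only when $G$ has order $8$.

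We give a proof which needs no computation in the group algebra. The Hirsch formula expresses the relevant Massey products through the Frobenius map on $H^1(G)$. When $G$ has order at least $16$, it follows that $\gamma_G$ has a representative with values in the socle of $\hat H^*(G)$, and no module can detect such a class.
\end{abstract}
\maketitle

\section{Introduction}
Let $\hat H^*(G)$ be the Tate cohomology algebra of a finite group $G$ with coefficients in a field $k$. A graded $\hat H^*(G)$-module is called \emph{realizable} if, up to isomorphism, it is the Tate cohomology $\hat H^*(G,M)$ of a $kG$-module $M$. D.~Benson, H.~Krause and S.~Schwede showed that a single Hochschild class governs realizability up to direct summands.

\begin{theorem}[{\cite[Theorem 1.1]{bks}}]\label{bks}
There is a canonical class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$ such that a graded $\hat H^*(G)$-module $X$ is a direct summand of a realizable module precisely when $\id_X\cup\,\gamma_G=0$ in $\Ext^{3,-1}_{\hat H^*(G)}(X,X)$.
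\end{theorem}

Can all the classes $\id_X\cup\,\gamma_G$ vanish although $\gamma_G$ does not? For differential graded algebras in general this happens by \cite[Proposition 5.16]{bks}. M.~Langer \cite{langer} found examples among the groups
\[ Q_{4t}=\langle g,h\mid g^t=h^2,\ ghg=h\rangle,\qquad t\geq2\text{ a power of }2, \]
with $k$ of characteristic $2$. Their Tate cohomology is classical (\cite[XII \S\S7, 11]{ce}, \cite[IV.2]{am}). It is $\hat H^*(Q_{4t})=R[s^{\pm1}]$, where $|s|=4$ and
\begin{equation}\label{ring}
R=\begin{cases} k[x,y]/(x^2+xy+y^2,\ y^3)&\text{if $t=2$,}\\ k[x,y]/(x^2+xy,\ y^3)&\text{if $t\geq4$.}\end{cases}
\end{equation}
Here $x,y$ are the classes of degree $1$ given by the homomorphisms $Q_{4t}\to\mathbb F_2$ dual to $g,h$. The purpose of this paper is to give a short proof of Langer's result.

\begin{theorem}[Langer]\label{main}
Let $k$ be any field of characteristic $2$.
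\begin{enumerate}
\item[(i)] We have $\gamma_{Q_8}\neq0$. More precisely, no realizable module has the cokernel of
\[ \smatrix{y&x+y\\ x&y}\colon\ \hat H^*(Q_8)[-1]^{\oplus2}\longrightarrow\hat H^*(Q_8)^{\oplus2} \]
as a direct summand.
\item[(ii)] If $t\geq4$, then $\gamma_{Q_{4t}}\neq0$, and yet all graded $\hat H^*(Q_{4t})$-modules are direct summands of realizable modules.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{langer}; part (i) first appeared in \cite{langerp}. It constructs chain maps and homotopies as matrices over $kG$ and tabulates a cocycle representing $\gamma_G$, once for $t=2$ and once for $t\geq4$. The cocycle is then evaluated on free resolutions by means of matric Massey products. For related work, see \cite{langerdl} on power operations in Tate cohomology and \cite{benson} on $A_\infty$-structures for groups with quaternion Sylow subgroups.

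Besides Theorem~\ref{bks}, we use only the presentation \eqref{ring} and the existence of a $4$-periodic resolution. Once $k$ contains $\mathbb F_4$, both rings in \eqref{ring} take the form $k[a,b]/(ab,a^3+b^3)$. The two cases differ in the Frobenius map $F$ on $H^1(G)$, which exchanges $a$ and $b$ if $t=2$ and fixes them if $t\geq4$. Now the Massey product $\langle a,b,a\rangle$ contains $F(a)b$. For $t=2$ this is $b^2$, which gives (i). For $t\geq4$ it is zero, and this lets us move $\gamma_G$ into the socle of $\hat H^*(G)$. Apart from a free summand, every module is annihilated by the socle.

Several ingredients are borrowed. The formula in Proposition~\ref{hirsch}, and its use for Massey products of the form $\langle a,b,a\rangle$, go back to Hirsch \cite{hirsch}. Proposition~\ref{reduction} rests on the fact that an injective resolution of $k$ is a tensor unit for complexes of injective $kG$-modules, see Benson and Krause \cite{bk}. The resolution in Proposition~\ref{vanishing} is the beginning of Tate's resolution for a complete intersection \cite{tate}. We include proofs of all three. The non-triviality of $\langle a,b,a\rangle$ for $Q_8$ over $\mathbb F_4$ was remarked on by Langer \cite[\S3.2]{langer}, and Massey products are used as obstructions to realizability already in \cite[\S7]{bks}.

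The rest of this section fixes the definitions. In Section~\ref{computation} we determine as much of $\gamma_G$ as we need, and in Section~\ref{modules} we apply this to modules. Theorem~\ref{main} is the combination of Theorems~\ref{nontrivial}, \ref{q8} and~\ref{allmodules}.

\subsection{Notations and conventions}
Throughout, $k$ has characteristic $2$, so there are no signs. We put $G=Q_{4t}$ and $\Lambda=\hat H^*(G)$. Modules are right modules and need not be finitely generated. Tensor products are taken over $k$, and $X[n]^j=X^{n+j}$. The class of a cocycle $z$ is written $[z]$.

\subsection{Tate cohomology}\label{cochains}
Fix a $4$-periodic complete projective resolution $P$ of $k$ \cite[XII \S7]{ce}, with augmentation $\epsilon\colon P\to k$. Then $\Lambda$ is the cohomology of the dg algebra $\A=\Hom^*_{kG}(P,P)$. The periodicity is an invertible cocycle $\bar s\in\A^4$, and since $\Lambda^4$ is one-dimensional we may take $s=[\bar s]$.

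The ordinary cohomology $H^*(G)$ is the subring $R[s]$ of $\Lambda$. We compute it from the standard injective resolution $I$ of $k$. Thus $I^n$ consists of all functions $G^{n+1}\to k$, with $G$ acting by simultaneous left translation of the arguments, and $I$ is a dg algebra with
\begin{align*}
(du)(g_0,\dots,g_{n+1})&=\textstyle\sum_i u(g_0,\dots,\widehat{g_i},\dots,g_{n+1}),\\
(uv)(g_0,\dots,g_{n+l})&=u(g_0,\dots,g_n)\,v(g_n,\dots,g_{n+l})
\end{align*}
for $u\in I^n$ and $v\in I^l$. The invariants $C=I^G$ form a dg algebra with cohomology $H^*(G)$. A class $c\in H^1(G)$ is a homomorphism $G\to k$, and its unique representative in $C^1$ is $\bar c(g_0,g_1)=c(g_0)+c(g_1)$. The \emph{Frobenius map} $F$ sends $c$ to the homomorphism obtained by squaring its values:
\[ F(\alpha x+\beta y)=\alpha^2x+\beta^2y\qquad(\alpha,\beta\in k). \]

\subsection{Hochschild cohomology}
Let $S$ be a graded algebra and $N$ a graded bimodule. An element of $\HH^{3,-1}(S,N)$ is represented by a Hochschild cocycle $m\colon S^{\otimes3}\to N$ of degree $-1$, and the coboundaries are the maps
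\[ (\delta\psi)(\lambda,\mu,\nu)=\lambda\psi(\mu,\nu)+\psi(\lambda\mu,\nu)+\psi(\lambda,\mu\nu)+\psi(\lambda,\mu)\nu. \]
Take $S=N=\Lambda$, and let $X$ be a graded $\Lambda$-module. On the bar resolution of $X$, the class $\id_X\cup\,[m]$ is represented by $(e,\lambda,\mu,\nu)\mapsto e\,m(\lambda,\mu,\nu)$. So this class is zero if and only if there is a linear map $\varphi\colon X\otimes\Lambda^{\otimes2}\to X$ of degree $-1$ with
\begin{equation}\label{obstruction}
e\,m(\lambda,\mu,\nu)=\varphi(e\lambda,\mu,\nu)+\varphi(e,\lambda\mu,\nu)+\varphi(e,\lambda,\mu\nu)+\varphi(e,\lambda,\mu)\nu
\end{equation}
for all $e\in X$ and $\lambda,\mu,\nu\in\Lambda$.

\subsection{The canonical element}
We recall the definition from \cite[\S5]{bks}. Choose linear maps $f_1\colon\Lambda\to\A$ and $f_2\colon\Lambda^{\otimes2}\to\A$ of degrees $0$ and $-1$ such that
\begin{equation}\label{choices}
df_1(\lambda)=0,\qquad[f_1(\lambda)]=\lambda,\qquad df_2(\lambda,\mu)=f_1(\lambda\mu)+f_1(\lambda)f_1(\mu).
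\end{equation}
Then
\begin{equation}\label{m}
m(\lambda,\mu,\nu)=\bigl[f_2(\lambda,\mu)f_1(\nu)+f_2(\lambda,\mu\nu)+f_2(\lambda\mu,\nu)+f_1(\lambda)f_2(\mu,\nu)\bigr]
\end{equation}
is a Hochschild cocycle. Its class, which does not depend on $f_1$ and $f_2$, is $\gamma_G$. In the same way every dg algebra has a canonical class.

\section{Computation of the canonical element}\label{computation}
It suffices to prove Theorem~\ref{main} over a finite extension $k'$ of $k$. Indeed, $\A$, $f_1$, $f_2$ and $m$ all extend to $k'$, so if $\gamma_G$ vanishes over $k$, then it vanishes over $k'$. Moreover, if $X$ is a summand of $\hat H^*(G,M)$, then $k'\otimes X$ is a summand of $\hat H^*(G,k'\otimes M)$. Conversely, if $k'\otimes X$ is a summand of $\hat H^*(G,M')$ for a $k'G$-module $M'$, then so is $X$ after restriction of scalars.

We therefore assume from now on that $k$ contains an element $\omega$ with $\omega^2+\omega+1=0$. Put
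\[ (a,b)=\begin{cases}(x+\omega y,\ x+\omega^2y)&\text{if $t=2$,}\\ (x,\ x+y)&\text{if $t\geq4$.}\end{cases} \]
In both cases $ab$ is the quadratic relation in \eqref{ring}, and $y=a+b$. Hence
\[ R=k[a,b]/(ab,\ a^3+b^3), \]
with basis $1,a,b,a^2,b^2,a^3$ and socle $ka^3$. The Frobenius map exchanges $a$ and $b$ if $t=2$, and it fixes both if $t\geq4$.

\subsection{Reduction to ordinary cochains}
We first dispose of the variable $s$. The idea is to let $\bar s$ and $C$ act on different factors of a tensor product, so that they commute strictly.

\begin{proposition}\label{reduction}
Let $f_1\colon R\to C$ and $f_2\colon R^{\otimes2}\to C$ be linear maps of degrees $0$ and $-1$ satisfying \eqref{choices}, and define $m\colon R^{\otimes3}\to H^*(G)\subset\Lambda$ by \eqref{m}. Then the $k[s^{\pm1}]$-trilinear extension of $m$ represents $\gamma_G$.
\end{proposition}
\begin{proof}
Let $Z^n\subset I^n$ be the cocycles, and filter $I$ by the subcomplexes $I_n=(I^0\to\dots\to I^{n-1}\to Z^n)$, beginning with $I_0=k$. The quotient $I_{n+1}/I_n$ consists of the isomorphism $I^n/Z^n\to Z^{n+1}$. So $P\otimes(I_{n+1}/I_n)$, with the diagonal action, is a contractible complex of projective modules, and hence a projective object in the category of complexes. Thus the filtration of $P\otimes I$ splits, and $P\otimes I$ is the direct sum of $P$ and a contractible complex.

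Extension by zero is now a multiplicative quasi-isomorphism from $\A$ to $\E=\Hom_{kG}^*(P\otimes I,P\otimes I)$. It preserves \eqref{choices} and \eqref{m}, which do not involve the unit. Hence $H^*\E=\Lambda$, and the canonical class of $\E$ is $\gamma_G$.

Let $L_u$ denote left multiplication by $u\in C$ on $I$. We have a map of dg algebras
\[ \Phi\colon C[s^{\pm1}]\longrightarrow\E,\qquad us^i\longmapsto\bar s^{\,i}\otimes L_u, \]
where $s$ is a central cocycle of degree $4$ in the source. We check that it induces the identity of $H^*(G)[s^{\pm1}]$ on $R$ and on the adjoined variable, that is, $[\Phi(s)]=s$ and $[\Phi(z)]=[z]$ for cocycles $z\in C^n$. The first is clear. For the second, the restriction of $\Phi(z)$ to $P$ is the map $p\mapsto p\otimes z$ into $P\otimes I_n$. There it is homotopic to a chain map $f\colon P\to P$, and $[\Phi(z)]=[f]$. Composing with $\epsilon\otimes\id$ shows that $\epsilon f\colon P_n\to k$ and $z\epsilon\colon P_0\to Z^n$ are cohomologous in $\Hom^*_{kG}(P,I_n)$. So $[f]$ is the image of $z$ under the dimension shift $\hat H^0(G,Z^n)\cong\hat H^n(G,k)$, and this image is $[z]$.

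It follows that $\lambda s^i\mapsto\Phi(f_1(\lambda)s^i)$ and $(\lambda s^i,\mu s^j)\mapsto\Phi(f_2(\lambda,\mu)s^{i+j})$, for $\lambda,\mu\in R$, satisfy \eqref{choices} in $\E$. Since $s$ is central in $C[s^{\pm1}]$, the resulting cocycle is the trilinear extension of $m$.
\end{proof}

\subsection{Cocycles and homotopies}
All the Massey products we need come from the following form of the Hirsch formula. The operator $D_c$ is the cup-one product with $\bar c$.

\begin{proposition}\label{hirsch}
For $c\in H^1(G)$ there are derivations $D_c$ of the algebra $C$, of degree $0$, such that for all $u\in C$ and $c,c'\in H^1(G)$
\[ \bar cu+u\bar c=D_c(du)+d(D_cu),\qquad D_c\,\bar c'=D_{c'}\,\bar c,\qquad D_c\,\bar c=\overline{F(c)}. \]
\end{proposition}
\begin{proof}
As a function on $G$, the homomorphism $c$ is an element of $I^0$ with differential $\bar c$. Let $D_c$ be the commutator with this element:
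\[ (D_cu)(g_0,\dots,g_n)=\bigl(c(g_0)+c(g_n)\bigr)\,u(g_0,\dots,g_n). \]
This derivation of $I$ preserves $C$. The first identity is the Leibniz rule. The other two hold because $D_c\bar c'$ is the pointwise product of $\bar c$ and $\bar c'$.
\end{proof}

\begin{proposition}\label{degreeone}
The maps $f_1,f_2$ in Proposition~\ref{reduction} can be chosen so that
\[ m(a,b,a)=F(a)\,b,\qquad m(b,a,b)=F(b)\,a, \]
while $m$ vanishes on the other six triples in $\{a,b\}^3$ and whenever an argument is $1$.
\end{proposition}
\begin{proof}
Choose $u,w\in C$ with $du=\bar a\bar b$ and $dw=\bar a^3+\bar b^3$. The cochain $p=D_a\bar b=D_b\bar a$ satisfies $dp=\bar a\bar b+\bar b\bar a$, so $v=u+p$ satisfies $dv=\bar b\bar a$. Let $f_1$ send our basis of $R$ to $1,\bar a,\bar b,\bar a^2,\bar b^2,\bar a^3$. Put $f_2(1,-)=f_2(-,1)=0$ and
\begin{align*}
f_2(a,a)&=0,& f_2(a,b)&=u,& f_2(a^2,b)&=\bar au,& f_2(a,b^2)&=u\bar b,\\
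f_2(b,b)&=0,& f_2(b,a)&=v,& f_2(b^2,a)&=\bar bv,& f_2(b,a^2)&=v\bar a,
\end{align*}
as well as $f_2(a,a^2)=f_2(a^2,a)=0$ and $f_2(b,b^2)=f_2(b^2,b)=w$. On the remaining pairs of basis elements, take any values allowed by \eqref{choices}.

For the triples on which $m$ is claimed to vanish, the terms of \eqref{m} are zero or cancel in pairs. For the other two, Proposition~\ref{hirsch} gives, modulo coboundaries,
\begin{align*}
u\bar a+\bar av&=(u\bar a+\bar au)+\bar ap\equiv D_a(\bar a\bar b)+\bar ap=\overline{F(a)}\,\bar b,\\
v\bar b+\bar bu&=(v\bar b+\bar bv)+\bar bp\equiv D_b(\bar b\bar a)+\bar bp=\overline{F(b)}\,\bar a.\qedhere
\end{align*}
\end{proof}

\subsection{Computation for the generalized quaternion groups}
For $Q_8$ no further information is needed. For the larger groups we show that $\gamma_G$ is non-trivial, and then that it can be moved into the socle.

\begin{theorem}\label{nontrivial}
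If $t\geq4$, then $\gamma_G\neq0$.
\end{theorem}
\begin{proof}
The class $c=a+\omega b$ satisfies $c^2=a^2+\omega^2b^2\neq0$ and $c^3=0$. Choose $q\in C^2$ with $dq=\bar c^3$. Using a homogeneous basis of $R$ which contains $c$ and $c^2$, we make a new choice in Proposition~\ref{reduction}, with
\[ f_1(c^2)=\bar c^2,\qquad f_2(c,c)=0,\qquad f_2(c,c^2)=f_2(c^2,c)=q. \]
Then $m(c,c,c)=0$. As $F(c)=a+\omega^2b$, Proposition~\ref{hirsch} gives
\[ m(c,c^2,c)=[q\bar c+\bar cq]=[D_c(\bar c^3)]=3F(c)\,c^2=(1+\omega)a^3\neq0. \]
On the other hand, since $\Lambda$ is commutative and $c^3=0$, every coboundary satisfies
\[ (\delta\psi)(c,c^2,c)=c\bigl(\psi(c^2,c)+\psi(c,c^2)\bigr)=c\cdot(\delta\psi)(c,c,c). \]
So $m$ is not a coboundary.
\end{proof}

\begin{proposition}\label{vanishing}
If $N$ is a finite-dimensional graded $R$-bimodule concentrated in degrees $\geq4$, then $\HH^{3,-1}(R,N)=0$.
\end{proposition}
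\begin{proof}
By the long exact sequence in the coefficients, we may assume that $N$ is $k$, placed in a degree $j\geq4$. The Hochschild complex is then dual to the part of internal degree $j+1$ of the bar complex computing $\Tor^R(k,k)$. So it is enough to show that $\Tor_3^R(k,k)$ vanishes in degrees $\geq5$. Consider the complex
\[ 0\leftarrow k\leftarrow R\xleftarrow{\smatrix{a&b}}R^{\oplus2}\xleftarrow{\smatrix{b&0&a^2\\0&a&b^2}}R^{\oplus3}\xleftarrow{\smatrix{a&0&b^2&0\\0&b&0&a^2\\0&0&a&b}}R^{\oplus4}. \]
The first matrix has rank $5$ over $k$. In each of the other two, the first two columns generate a submodule of dimension $6$. The third column of the second matrix adds at least $1$ to this, and the last row of the third matrix adds $5$. So their ranks are at least $7=12-5$ and $11=18-7$, and the complex is exact. The generators of $R^{\oplus4}$ have degrees $3,3,4,4$, which proves the claim.
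\end{proof}

\begin{theorem}\label{socle}
If $t\geq4$, then $\gamma_G$ is represented by a cocycle with values in $a^3\Lambda$.
\end{theorem}
\begin{proof}
Take $m\colon R^{\otimes3}\to R[s]$ as in Proposition~\ref{degreeone}. Since $F(a)b=F(b)a=0$, its values lie in degrees $3$ to $8$, hence in the direct sum of $R$-bimodules $ka^3\oplus N$, where $N=Rs\oplus Rs^2$. Write $m=m'+m''$ accordingly. Both summands are cocycles, and $m''=\delta\psi$ for some $\psi\colon R^{\otimes2}\to N$ by Proposition~\ref{vanishing}. Extending cochains multilinearly over $k[s^{\pm1}]$ commutes with $\delta$. So by Proposition~\ref{reduction} the extension of $m'$ represents $\gamma_G$.
\end{proof}

\section{Realizability of modules}\label{modules}

\subsection{The group of quaternions}
Over our field $k$, the module in Theorem~\ref{main}(i) splits into two cyclic modules, so an ordinary Massey product suffices.

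\begin{theorem}\label{q8}
Let $t=2$. The cokernel of $\smatrix{y&x+y\\ x&y}$ is not a direct summand of a realizable module. In particular, $\gamma_{Q_8}\neq0$.
\end{theorem}
\begin{proof}
Exchanging the columns turns the matrix into $x\smatrix{1&0\\0&1}+y\smatrix{1&1\\1&0}$. The last scalar matrix has eigenvalues $\omega$ and $\omega^2$, so this sum is conjugate over $k$ to $\smatrix{a&0\\0&b}$. The cokernel therefore has the direct summand
\[ X=\Lambda/a\Lambda=k[b,s^{\pm1}]/(b^3). \]
By Theorem~\ref{bks} it suffices to show that $\id_X\cup\,\gamma_G\neq0$. Take $m$ from Proposition~\ref{degreeone}, and evaluate \eqref{obstruction} at $e=1$ and $(\lambda,\mu,\nu)=(a,b,a)$. The left hand side is $F(a)b=b^2$, which is non-zero in $X$. All four terms on the right hand side vanish for every $\varphi$, because $Xa=0$ and $ab=ba=0$.
\end{proof}

\subsection{Generalized quaternions}
It remains to combine Theorem~\ref{socle} with a standard property of local self-injective rings, which we prove in the graded form needed here.

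\begin{proposition}\label{splitting}
Every graded $\Lambda$-module $X$ is the direct sum of a free module and a module $Y$ with $Ya^3=0$.
\end{proposition}
\begin{proof}
All graded modules over $K=k[s^{\pm1}]$ are free. So the kernel of multiplication by $a^3$ on $X$ has a graded $K$-linear complement $V$. The $\Lambda$-module $V\otimes R$ is free, and each of its non-zero submodules meets $V\otimes a^3$, since $ka^3$ is the socle of $R$. The multiplication map $V\otimes R\to X$ is injective on $V\otimes a^3$, hence injective.

Taking the coefficient of $a^3$ in a product is a perfect pairing on $R$. Therefore $V\otimes R$ is a shift of the coinduced module $\Hom_K^*(\Lambda,V)$. The latter is an injective graded $\Lambda$-module, because $\Hom_K^*(-,V)$ is exact. Thus $X=(V\otimes R)\oplus Y$ for some graded submodule $Y$, and $Ya^3\subset Y\cap Xa^3=Y\cap Va^3=0$.
\end{proof}

\begin{theorem}\label{allmodules}
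If $t\geq4$, then every graded $\Lambda$-module is a direct summand of a realizable module.
\end{theorem}
\begin{proof}
The property is closed under finite direct sums. By Proposition~\ref{splitting} and Theorem~\ref{bks}, we need only show that $\id_X\cup\,\gamma_G=0$ when $X$ is free and when $Xa^3=0$. In the first case $\Ext^{3,-1}_\Lambda(X,X)=0$. In the second, the cocycle of Theorem~\ref{socle} makes the left hand side of \eqref{obstruction} identically zero, and we take $\varphi=0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{am}
A.~Adem and R.~J. Milgram, \emph{Cohomology of finite groups}, second ed., Grundlehren Math. Wiss., vol.~309, Springer-Verlag, Berlin, 2004.

\bibitem{benson}
D.~J. Benson, \emph{Classifying spaces of finite groups of tame representation type}, arXiv:2208.07913.

\bibitem{bk}
D.~J. Benson and H.~Krause, \emph{Complexes of injective $kG$-modules}, Algebra Number Theory \textbf{2} (2008), 1--30.

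\bibitem{bks}
D.~Benson, H.~Krause, and S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem{ce}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, Princeton, NJ, 1956.

\bibitem{hirsch}
G.~Hirsch, \emph{Quelques propri\'et\'es des produits de Steenrod}, C. R. Acad. Sci. Paris \textbf{241} (1955), 923--925.

\bibitem{langerp}
M.~Langer, \emph{Secondary multiplication in Tate cohomology of certain $p$-groups}, arXiv:0803.0252.

\bibitem{langerdl}
M.~Langer, \emph{Dyer--Lashof operations on Tate cohomology of finite groups}, Algebr. Geom. Topol. \textbf{12} (2012), 829--865.

\bibitem{langer}
M.~Langer, \emph{Secondary multiplication in Tate cohomology of generalized quaternion groups}, Homology Homotopy Appl. \textbf{16} (2014), no.~1, 27--47. Section numbers refer to arXiv:0911.3603.

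\bibitem{tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}
\end{document}
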